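\documentclass[11pt,reqno]{amsart}
\usepackage[margin=33mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Lg}{{}^L\!\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
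\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\hc}{h^\vee}
\newcommand{\del}{\partial}
\newcommand{\bw}{\mathbf w}

\begin{document}

\title[A Torelli theorem for affine opers]{Hypergeometric functions on affine opers\\ and a Torelli theorem for the Bethe equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacroix, Vicedo and Young attached to an affine oper a family of gauge-invariant hypergeometric integrals, labelled by the exponents. We prove that these integrals determine the Bethe roots. For the Gaudin model of any untwisted affine type, with arbitrary marked points, one very general highest weight and a mild condition on the other levels, any two solutions of the Bethe equations are distinguished by the integrals of every sufficiently large prime exponent. This follows from an injectivity theorem for the affine Miura map on an arbitrary compact Riemann surface.

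We go on to treat integrable highest weights. In particular, in types $ADE$ we prove separation with no genericity assumption when enough of the weights have level one and the total level is non-resonant. Finally we show that, in contrast to finite types, separation does not hold for all dominant integral weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}

Let $\g$ be an untwisted affine Kac--Moody algebra, with simple roots $\alpha_i$, simple coroots $\check\alpha_i$, $i=0,\dots,\ell$, and dual Coxeter number $\hc$. A Gaudin model for $\g$ is specified by distinct points $z_1,\dots,z_N\in\CC$ and highest weights $\lambda_1,\dots,\lambda_N$, whose levels we denote by $k_1,\dots,k_N$. By a \emph{Bethe solution} $\bw$ we mean an unordered finite set of distinct points $w_j\in\CC\setminus\{z_1,\dots,z_N\}$, each with a colour $c(j)\in\{0,\dots,\ell\}$, such that
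\begin{equation}\label{BAE}
\sum_{i=1}^N\frac{\langle\lambda_i,\check\alpha_{c(j)}\rangle}{w_j-z_i}
=\sum_{i\neq j}\frac{\langle\alpha_{c(i)},\check\alpha_{c(j)}\rangle}{w_j-w_i}
\qquad\text{for all }j.
\end{equation}
Its \emph{weight} is $\lambda_\infty=\sum_i\lambda_i-\sum_j\alpha_{c(j)}$. It defines a Miura oper
\begin{equation}\label{mop}
\nabla_{\bw}=\del_z+p_{-1}-\sum_{i=1}^N\frac{\lambda_i}{z-z_i}+\sum_j\frac{\alpha_{c(j)}}{z-w_j}
\end{equation}
for the Langlands dual algebra $\Lg$, where $p_{-1}$ is the sum of the negative Chevalley generators. Feigin and Frenkel \cite{FF} proposed that the underlying opers describe the spectrum of the model.

The main theorem of Lacroix, Vicedo and Young \cite{LVY} describes these opers. An affine oper has a quasi-canonical form with one coefficient $v_r(z)$ for each positive exponent $r$. For $r\geq2$ this coefficient is defined only up to a twisted derivative, and what is gauge invariant is the integral
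\begin{equation}\label{Ir}
I_r^\gamma=\int_\gamma\cP(z)^{-r/\hc}v_r(z)\,dz,\qquad \cP(z)=\prod_{i=1}^N(z-z_i)^{k_i},
\end{equation}
over a twisted cycle $\gamma$, such as a Pochhammer contour. It is conjectured in \cite{LVY} that the numbers $I^\gamma_r(\bw)$ obtained from \eqref{mop} are the eigenvalues of local higher Hamiltonians; see \cite{LVY2,FY} for constructions of such Hamiltonians in low degree. Two questions are left open by this description.
\begin{enumerate}
\item Do the integrals $I^\gamma_r(\bw)$ determine the Bethe solution $\bw$?
\item If so, how many exponents are needed?
\end{enumerate}

\bigskip

In finite types the first question is well understood. The canonical form is local, and for generic $\lambda_1$ the Laurent series of the Miura oper at $z_1$ can be recovered from it term by term. For dominant integral weights, an oper comes from at most one Bethe solution of dominant weight \cite[Theorem 2]{Fr}.

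In affine types the local argument is not available. On a disc the coefficients $v_r$, $r\geq2$, can all be gauged away, so that only $v_1$ and the twist function $\del_z\log\cP$ remain \cite{Y}. Moreover, when $N=2$, the coefficient $v_1$ is the same for all Bethe solutions of a given weight. Any answer must therefore use the integrals in an essential way. The nearest earlier work known to us concerns the related quantum KdV model at its free-fermion point, where the opers, and the first three eigenvalues in terms of their poles, are found explicitly \cite{MR}.

Our results are the following. None of them depends on the conjectures of \cite{LVY}.
\begin{enumerate}[(i)]
\item Suppose that the Dynkin labels of $\lambda_1$ are algebraically independent over the field $\QQ(k_2,\dots,k_N)$. Exclude the case in which $k_2,\dots,k_N$ all lie in $\hc\ZZ$ and have negative sum. Then \emph{any two distinct Bethe solutions are distinguished by $N-1$ Pochhammer integrals of a single exponent $r$, and every sufficiently large prime $r$ will do} (Theorem \ref{thm:generic}). Nothing else is assumed about the points $z_i$ or the other weights.
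\item The same injectivity holds for meromorphic Miura opers on any compact Riemann surface, under hypotheses at two points only (Theorem \ref{thm:curve}).
\item Let the levels be non-negative integers with sum not divisible by $\hc$, and bound the number of Bethe roots. Then finitely many exponents separate the Bethe solutions for all $\lambda_1$ outside a hypersurface, which does not depend on the $z_i$ (Theorem \ref{thm:open}).
\item Let $\g$ be of type $ADE$ and let the weights be dominant integral, with non-resonant total level. If all but at most one of them have level one, or more generally if enough of them do, then the integrals separate the Bethe solutions of each dominant weight, for all $z_i$ (Theorem \ref{thm:levelone}).
\item The statement one would most like, the exact analogue of the finite type result, is false. There are dominant integral weights, with non-resonant total level, for which two Bethe solutions of the same dominant weight have the same affine oper (Proposition \ref{prop:counter}).
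\end{enumerate}
Thus, in cases (i), (iii) and (iv), any family of Hamiltonians with the eigenvalues \eqref{Ir} has pairwise distinct joint eigenvalues on the Bethe vectors concerned.

Here is the idea behind (i). Suppose two Miura opers have the same integrals of exponent $r$, and that their expansions at $z_1$ first differ by $\Delta\,(z-z_1)^{m-1}$. Since $k_1$ is transcendental, it can be specialised to the resonant value at which $r(k_1+\hc)=m\hc$. There a local invariant appears, namely a residue, and we show that it must vanish. This gives one linear equation for the vector $\Delta$, with coefficients which are polynomials of degree $r$ in $\lambda_1$. The leading terms of these polynomials form a regular sequence, so they admit no relation of degree less than $r$. But $\Delta$ supplies a relation whose degree is independent of $r$.

\bigskip

The plan of the paper is as follows. In \S\ref{sec:alg} we fix notation for $\Lg$. In \S\ref{sec:opers} we recall the quasi-canonical form and study its first variation. In \S\ref{sec:curves} we prove the injectivity theorem on curves, and in \S\ref{sec:bethe} we apply it to the Bethe equations. Weights of level one are treated in \S\ref{sec:one}, by a different method. The counterexamples, and the questions that remain, are in \S\ref{sec:disc}.

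\section{The affine algebra $\Lg$ modulo its centre}\label{sec:alg}

\subsection{Principal realisation}
We follow the conventions of \cite[\S2]{LVY}. The Cartan subalgebra of $\Lg$ is $\h^*$, its simple roots are the $\check\alpha_i$, its Chevalley generators are $\check e_i,\check f_i$, and its centre is $\CC\delta$. The element $\rho\in\h^*$ obeys $\langle\rho,\check\alpha_i\rangle=1$ for all $i$ and defines the principal gradation. Unless we say otherwise we work in
\[
\Lg/\CC\delta=\cL\rtimes\CC\rho,\qquad \cL\coloneqq[\Lg,\Lg]/\CC\delta=\bigoplus_{n\in\ZZ}\cL_n.
\]
The subalgebra $\cL_0$ is abelian, has dimension $\ell$, and acts diagonalisably on $\cL$. A weight $\lambda$ of level $k$ is written, modulo $\delta$, as
\begin{equation}\label{knu}
\lambda=\frac{k}{\hc}\rho+\nu,\qquad \nu\in\cL_0.
\end{equation}
We use $\alpha_1,\dots,\alpha_\ell$ as a basis of $\cL_0$. Then $k$ and the coordinates of $\nu$ are related to the \emph{Dynkin labels} $\langle\lambda,\check\alpha_i\rangle$, $i=0,\dots,\ell$, by an invertible rational linear map.

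We need the following facts from \cite[Chapters 8 and 14]{Kac}. There is a finite-dimensional simple Lie algebra $\fs$ with an automorphism $\sigma$ of order $H\in\{\hc,2\hc,3\hc\}$ such that
\[
\cL_n=\fs_nt^n,\qquad \fs_n\coloneqq\ker(\sigma-\zeta^n),\quad\zeta=e^{2\pi i/H},\qquad \ad\rho=t\del_t.
\]
The Killing form of $\fs$ gives an invariant form $(\cdot|\cdot)$ on $\cL$ which pairs $\cL_n$ perfectly with $\cL_{-n}$. We have $p_{-1}=\sum_i\check f_i=\xi_1t^{-1}$ with $\xi_1$ regular semisimple. Let $\ft\subset\fs$ be the centraliser of $\xi_1$. Then
\[
\fa\coloneqq\ker\ad p_{-1}=\bigoplus_n(\ft\cap\fs_n)t^n
\]
is abelian, and $\cL=\fa\oplus\fc$ with $\fc\coloneqq\fa^\perp$. One has $[\cL,\fa]\subset\fc$, the map $\ad p_{-1}$ is bijective on $\fc$, and $\fa_0=0$, $\fa_{-1}=\CC p_{-1}$.

Let $E$ be the multiset of positive exponents, in which $r$ occurs $\dim\fa_r$ times. Choose dual bases $p_r\in\fa_r$ and $p_{-r}=\xi_rt^{-r}\in\fa_{-r}$, $r\in E$. All of this is defined over $\Qbar$, and we choose the bases over $\Qbar$.

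\begin{lemma}\label{lem:reg}
If $r>0$ is coprime to $H$ then $r$ is an exponent of multiplicity one and $\xi_r$ is regular.
\end{lemma}
\begin{proof}
The automorphism $\sigma$ preserves $\ft$ and permutes its coroots, so it acts on $\ft$ by a rational matrix in a basis of coroots. Its $\zeta^{-1}$-eigenspace in $\ft$ is a line contained in no root hyperplane. Applying the automorphism $\zeta\mapsto\zeta^r$ of $\QQ(\zeta)$ gives the same statement for the $\zeta^{-r}$-eigenspace.
\end{proof}

In particular every prime $r>H$ is an exponent.

\subsection{Completions}
Put $\hat\n_+\coloneqq\prod_{n>0}\cL_n$ and $\hat\cL\coloneqq\bigoplus_{n\leq0}\cL_n\oplus\hat\n_+\subset\fs(\!(t)\!)$. The form extends to $\hat\cL$. For a commutative algebra $A$, the group $\hat N_+(A)$ consists of the elements $\exp\sum_{n>0}y_n$ with $y_n\in\cL_n\otimes A$.

\begin{lemma}\label{lem:inj}
Let $\mu=a\rho+\nu$ with $\nu\in\cL_0$, and let $m\in\CC$ be such that $m\neq ra$ for all $r\in E$. Then $m+\ad(p_{-1}-\mu)$ is injective on $\hat\n_+$.
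\end{lemma}
\begin{proof}
Let $y_n\neq0$ be the lowest component of an element $y$ of the kernel. The equation in degree $n-1$ says that $y_n\in\fa_n$, so $n\in E$. In degree $n$ it reads $(m-na)y_n=[\nu,y_n]-[p_{-1},y_{n+1}]$. The right hand side lies in $\fc$, so $m=na$, a contradiction.
\end{proof}

\section{Quasi-canonical form and its first variation}\label{sec:opers}

\subsection{Quasi-canonical form}\label{sec:qcf}
Modulo the centre, a Miura oper in a coordinate $z$ is an operator
\begin{equation}\label{nabla}
\nabla=\del_z+p_{-1}-\frac{\varphi}{\hc}\rho+u,
\end{equation}
where $u$ takes values in $\cL_0$ and $\varphi$ is the \emph{twist function}. The gauge action is $\nabla^g=g\nabla g^{-1}$. Define the twisted derivatives
\[
D_r\coloneqq\del_z-\frac{r\varphi}{\hc}.
\]
We shall often use the fact that, in a local coordinate $x$,
\begin{equation}\label{lead}
\varphi=\frac kx+O(1)\quad\Longrightarrow\quad D_r\big(x^n+O(x^{n+1})\big)=\Big(n-\frac{rk}{\hc}\Big)x^{n-1}+O(x^n).
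\end{equation}

By \cite[Theorem 3.7 and Corollary 3.9]{LVY}, any operator obtained from \eqref{nabla} by adding terms of positive degree is gauge equivalent to one in \emph{quasi-canonical form}
\begin{equation}\label{qcf}
\del_z+p_{-1}-\frac{\varphi}{\hc}\rho+\sum_{r\in E}v_rp_r.
\end{equation}
The gauge transformations between quasi-canonical forms are exactly the $\exp\sum_{r\in E}f_rp_r$, and they act by $v_r\mapsto v_r-D_rf_r$. The proof is the recursion of Drinfel'd and Sokolov \cite{DS}. It inverts only the constant map $\ad p_{-1}|_{\fc}$, so it is valid over any differential algebra containing the coefficients.

For \eqref{nabla} the recursion yields a unique $g[u]=\exp\sum_{n>0}y_n$, with $y_n$ valued in $\fc_n$, such that $\nabla^{g[u]}$ has the form \eqref{qcf}. From now on $v_r=v_r[u]$ denotes the resulting coefficient. Give $u$, $\varphi$ and $\del_z$ weight one. By induction, $y_n$ and $v_r$ are differential polynomials in $u$ and $\varphi$ over $\Qbar$, homogeneous of weights $n$ and $r+1$ respectively. For a second Miura oper $\tilde\nabla$ with the same twist function we write $\tilde u$ and $\tilde v_r$.

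\subsection{First variation}
Let $W_r[u,\varphi]$ be the component in $\cL_0$ of $g[u]^{-1}p_{-r}\,g[u]$. It is a differential polynomial of weight $r$. The next lemma is the twisted form of the formula of \cite{DS} for the gradients of the mKdV Hamiltonians.

\begin{lemma}\label{lem:var}
The derivative of $v_r[u]$ in the direction $\dot u$, with $\varphi$ fixed, is
\[
\dot v_r=(W_r[u,\varphi]\,|\,\dot u)-D_r\eta_r,
\]
where $\eta_r$ is a differential polynomial over $\Qbar$ in $u,\varphi,\dot u$, of weight $r$ and linear in $\dot u$.
\end{lemma}
\begin{proof}
Put $g=g[u]$ and $\eta=\dot gg^{-1}$. Then $\sum_s\dot v_sp_s=[\eta,\nabla^g]+g\dot ug^{-1}$. Pair this with $p_{-r}$ and set $\eta_r=(\eta|p_{-r})$. The bracket of $\eta$ with an element of $\fa$ does not contribute, and the bracket with $\del_z-\varphi\rho/\hc$ contributes $-D_r\eta_r$.
\end{proof}

By homogeneity,
\[
W_r(k,\nu)\coloneqq z^r\,W_r[-\nu/z,\,k/z]
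\]
is independent of $z$. It is an $\cL_0$-valued polynomial in $(k,\nu)$ over $\Qbar$.

\begin{lemma}\label{lem:first}
Suppose that at $z=0$
\[
\varphi=\frac kz+O(1),\qquad u=-\frac\nu z+O(1),\qquad \tilde u-u=z^{m-1}\Delta+O(z^m),
\]
with $m\geq1$. Put $\pi_r\coloneqq m-r-rk/\hc$. Then
\[
\tilde v_r-v_r=\Big(\big(W_r(k,\nu)\big|\Delta\big)-\pi_r\,e_r(k,\nu,\Delta)\Big)z^{m-r-1}+O(z^{m-r}),
\]
where $e_r$ is a polynomial over $\Qbar$, depending on $m$.
\end{lemma}
\begin{proof}
The differential polynomial $v_r$ has weight $r+1$. So the terms of $\tilde v_r-v_r$ which are non-linear in $\tilde u-u$ are $O(z^{m-r})$. So are those which involve any of the three remainder terms above. What is left is $\dot v_r$ evaluated at $u=-\nu/z$, $\varphi=k/z$, $\dot u=z^{m-1}\Delta$. There $\eta_r=e_rz^{m-r}$, and Lemma \ref{lem:var} gives the result.
\end{proof}

\subsection{The leading term}
A monomial of weight $r$ with $r$ factors $u$ contains no derivative and no factor $\varphi$. Hence $W_r(k,\nu)$ has degree at most $r$ in $\nu$, and its part of degree $r$ is $W_r[-\nu,0]$, the value of $W_r$ on the constant function $-\nu$ with zero twist function.

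The next proposition is the counterpart, for these polynomials, of a known property of the singular polynomials of rational Cherednik algebras \cite{BEG,Go}. For the relation of the latter to twisted periods see \cite{FS,Kang}. We give a direct proof, which also covers twisted $\Lg$.

\begin{proposition}\label{prop:zero}
Let $r$ be coprime to $H$. If $\nu\in\cL_0$ and $W_r[\nu,0]=0$, then $\nu=0$.
\end{proposition}
\begin{proof}
Put $X=p_{-1}+\nu$. The element $g=g[\nu]$ is constant, and
\[
gXg^{-1}=\theta\coloneqq p_{-1}+\sum_{s\in E}v_sp_s.
\]
The centraliser of $\theta$ in $\hat\cL$ is the completion $\hat\fa$ of $\fa$, as one sees by considering the lowest component in $\fc$.

For $x\in\fa$ of negative degree, let $w_x$ be the part of $g^{-1}xg$ of degree $\leq0$. Since $g^{-1}xg$ commutes with $X$, we have $[X,w_x]=-[X,g^{-1}xg-w_x]$. The left hand side has only components of negative degree, because $\cL_0$ is abelian. The right hand side has none. So $[X,w_x]=0$, and therefore
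\[
gw_xg^{-1}=x+x^+,\qquad x^+\in\hat\fa\cap\hat\n_+.
\]

Now take $x=p_{-r}$. By hypothesis $w_x$ has only components of negative degree. For any $y\in\fa_{-s}$, $s>0$, it follows that $(w_x|w_y)=0$ and $([\rho,w_x]|w_y)=0$. Conjugate these two equations by $g$. We have $g\rho g^{-1}\in\rho+\hat\n_+$, and $[\hat\n_+,\hat\fa]$ is orthogonal to $\hat\fa$. So we obtain
\[
(x|y^+)+(x^+|y)=0,\qquad -r(x|y^+)+s(x^+|y)=0.
\]
Thus $(x^+|y)=0$ for all such $y$, that is, $x^+=0$. Consequently
\[
Y(t)\coloneqq g^{-1}\xi_r\,g=t^rw_x
\]
is a \emph{polynomial} in $t$. Here we regard $g$ as a $\CC[[t]]$-point of the adjoint group $G$ of $\fs$.

The invariant polynomials of $\fs$ are constant on $Y(t)$, and $\xi_r$ is regular semisimple by Lemma \ref{lem:reg}. So $Y(t)$ lies in the orbit $G\xi_r\cong G/T$ for every $t\in\CC$, where $T$ is the maximal torus with Lie algebra $\ft$. The variety of commuting pairs in $G\xi_r\times\fs$ is $G\times^T\ft=G/T\times\ft$. It therefore has a $G$-invariant morphism to $\ft$ which is the identity on $\{\xi_r\}\times\ft$. Applying it to $(Y(t),\xi_1+t\nu)$ gives a polynomial map $\CC\to\ft$ whose Taylor series is $t\theta(t)$.

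Hence $\theta(t)$ is a Laurent polynomial, conjugate to $t^{-1}\xi_1+\nu$ for each $t\neq0$. The eigenvalues of $\ad\theta(t)$ are then bounded as $t\to\infty$, which forces $\theta(t)=t^{-1}\xi_1$. Letting $t\to\infty$ we find that $\nu$ is nilpotent. It is also semisimple, so it is zero.
\end{proof}

\begin{corollary}\label{cor:syz}
Let $r$ be coprime to $H$, let $F\supset\Qbar$ be a field and let $k\in F$. If $\Delta(\nu)$ is a non-zero $\cL_0$-valued polynomial over $F$ with $(W_r(k,\nu)|\Delta(\nu))=0$, then $\deg\Delta\geq r$.
\end{corollary}
\begin{proof}
The top homogeneous part of $\Delta$ is a non-zero relation among the $\ell$ coordinates of $W_r[-\nu,0]$. By Proposition \ref{prop:zero}, these $\ell$ forms of degree $r$ in $\ell$ variables vanish together only at the origin. So they form a regular sequence, over $\Qbar$ and hence over $F$. Their relations are therefore generated by the Koszul relations, whose coefficients have degree $r$.
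\end{proof}

\section{Meromorphic Miura $\Lg$-opers on curves}\label{sec:curves}

\subsection{Twisted cohomology classes}
Let $\Sigma$ be a compact connected Riemann surface with canonical bundle $\Omega$. A meromorphic Miura oper on $\Sigma$ has the form \eqref{nabla} in each local coordinate. Under a change of coordinate $z=\psi(x)$, the expression $u\,dz$ transforms as a one-form and $\varphi$ becomes
\begin{equation}\label{coord}
\varphi(\psi(x))\psi'(x)+\hc\,\psi''(x)/\psi'(x).
\end{equation}
So $\varphi$ defines a connection $\overline\nabla$ on $\Omega$, and the residues of $\varphi$ and $u$ at a point are independent of the local coordinate. By \cite[\S6]{LVY}, $v_r$ defines a class $[v_r]$ in the cohomology $H^1(\Sigma,\Omega^r,\overline\nabla)$ of meromorphic sections, and this class depends only on the underlying oper. If $z$ is any non-constant meromorphic function on $\Sigma$, trivialising $\Omega$ by $dz$ identifies this cohomology with $\CC(\Sigma)/D_r\CC(\Sigma)$.

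\begin{theorem}\label{thm:curve}
Let $\nabla$ and $\tilde\nabla$ be meromorphic Miura opers on $\Sigma$ which are distinct modulo the centre and have the same connection $\overline\nabla$. Suppose that at some point $x_1$ both have a simple pole with the same residue $-\lambda$. Let $x_2$ be another point, and let $k_1,k_2$ be the residues of $\varphi$ at $x_1,x_2$. Assume one of the following:
\begin{enumerate}[\upshape(a)]
\item $k_2\notin\hc\ZZ$, and the Dynkin labels of $\lambda$ are algebraically independent over $\QQ(k_2)$;
\item $k_1+k_2+2\hc\in\QQ_{\leq0}$, both Miura opers have at most simple poles at $x_2$, and the Dynkin labels of $\lambda$ are algebraically independent over $\QQ$.
\end{enumerate}
Then $[v_r]\neq[\tilde v_r]$ for all but finitely many primes $r$. In particular the underlying opers are distinct.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:curve}}
Choose a meromorphic function $z$ which is finite and unramified at $x_1$ and $x_2$, with $z(x_1)=0$. Write both Miura opers in the form \eqref{nabla} with respect to $z$, and write $\lambda=k_1\rho/\hc+\nu$ as in \eqref{knu}. There are $m\geq1$ and $0\neq\Delta\in\cL_0$ such that
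\[
\tilde u-u=z^{m-1}\Delta+O(z^m)\qquad\text{at }x_1.
\]

\smallskip
\emph{Step 1: a model.}
Let $F_0\subset\CC$ be the algebraic closure of $\QQ(k_2)$ in case (a), and of $\QQ$ in case (b). Let $U\subset\Sigma$ be the complement of $x_1$, $x_2$, the poles of $z,\varphi,u,\tilde u$ and the zeros of $dz$.

These data spread out over a finitely generated $F_0$-subalgebra $R\subset\CC$. That is, $\Sigma$ comes from a smooth projective curve over $R$ with geometrically connected fibres, and the points of $\Sigma\setminus U$ come from disjoint sections. On the affine complement $U_R$ of these sections the functions $z,\varphi,u,\tilde u$ are regular and $dz$ is nowhere zero. Finally $z-z(x_i)$ is a local equation of the section $x_i$, for $i=1,2$.

Then $\del_z$ acts on $\cO(U_R)$, and $v_r,\tilde v_r\in\cO(U_R)$ for every $r$. The Laurent expansions at $x_1$ and $x_2$ of elements of $\cO(U_R)$ have coefficients in $R$ and are compatible with base change. In particular $k_1$ and the coordinates of $\nu$ and $\Delta$ lie in $R$.

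The elements $k_1,\nu_1,\dots,\nu_\ell$ are algebraically independent over $F_0$. Complete them to a transcendence basis of the fraction field of $R$, and let $F_1$ be the field generated over $F_0$ by the added elements. Put
\[
S\coloneqq F_1[k_1,\nu_1,\dots,\nu_\ell].
\]
This is a polynomial ring. Let $K\subset\CC$ be a finite Galois extension of its fraction field which contains $R$.

The linear polynomials $\pi_r=m-r-rk_1/\hc\in S$ are pairwise non-proportional, since $m\neq0$. There is a non-zero $d\in S$ such that every element of $R$ is integral over $S[1/d]$. From now on we consider only primes $r>H$ such that $\pi_r$ does not divide $d$ and, in case (a), such that $rk_2/\hc\notin\ZZ$. This discards finitely many primes.

\smallskip
\emph{Step 2: the primitive is integral.}
Suppose $[v_r]=[\tilde v_r]$, so that
\begin{equation}\label{prim}
D_rf=\tilde v_r-v_r
\end{equation}
for some $f\in\CC(\Sigma)$. Then $f$ has no pole in $U$, since $D_r$ raises the order of such a pole. As \eqref{prim} is a linear equation defined over $K$, we may take $f\in\cO(U_K)$.

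Let $A\subset K$ be any discrete valuation ring lying over the prime $\pi_r$ of $S$, and let $\varpi$ be a uniformiser. Then $R\subset A$. We claim that $f\in\cO(U_A)$.

If not, take the least $e\geq1$ with $\varpi^ef\in\cO(U_A)$. The reduction $\bar f$ of $\varpi^ef$ modulo $\varpi$ is a non-zero function on a smooth connected curve in characteristic zero, and $D_r\bar f=0$. Let $n\in\ZZ$ be its order at $x_2$. Taking the residue of $d\bar f/\bar f$ at $x_2$ gives
\[
n=r\bar k_2/\hc,
\]
where a bar denotes reduction. The field $F_0$ embeds in the residue field of $A$. So in case (a) we have $\bar k_2=k_2$, which contradicts the choice of $r$.

In case (b), $k_2$ is transcendental, and the right hand side of \eqref{prim} has a pole of order at most $r+1$ at $x_2$. By \eqref{lead}, $f$ has order at least $-r$ there, and hence $n\geq-r$. But $\bar\pi_r=0$, so
\[
n=\frac{r(k_1+k_2)}{\hc}-\frac{r\bar k_1}{\hc}\leq-2r-(m-r)<-r.
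\]
This proves the claim.

\smallskip
\emph{Step 3: a linear equation for $\Delta$.}
Since $k_1$ is transcendental, \eqref{lead} and Lemma \ref{lem:first} show that $f=f_0z^{m-r}+O(z^{m-r+1})$ at $x_1$. By Step 2, $f_0\in A$. Comparing coefficients of $z^{m-r-1}$ in \eqref{prim} gives
\begin{equation}\label{cong}
\big(W_r(k_1,\nu)\big|\Delta\big)=\pi_r\big(f_0+e_r(k_1,\nu,\Delta)\big)\in\varpi A.
\end{equation}
This holds for every $A$ over $\pi_r$.

Let $\Tr$ be the trace from $K$ to the fraction field of $S$. Choose $c\in K$, independently of $r$, such that $\Delta^\circ\coloneqq\Tr(c\Delta)\neq0$. After multiplying $c$ by a non-zero element of $S$, we may assume that $c$ is integral over $S$ and that $\Delta^\circ$ has coordinates in $S$. The Galois group permutes the rings $A$. So by \eqref{cong} the polynomial
\[
\big(W_r(k_1,\nu)\big|\Delta^\circ\big)=\Tr\big(c\,(W_r(k_1,\nu)|\Delta)\big)\in S
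\]
is divisible by $\pi_r$.

\smallskip
\emph{Step 4: conclusion.}
Only finitely many $\pi_r$ divide $\Delta^\circ$. For the other $r$, substitute $k_1=\hc(m/r-1)$ and apply Corollary \ref{cor:syz} over $F_1$. We find $r\leq\deg_\nu\Delta^\circ$. Since $\Delta^\circ$ does not depend on $r$, the equality $[v_r]=[\tilde v_r]$ holds for only finitely many primes. \qed

\section{Hypergeometric integrals and the Bethe equations}\label{sec:bethe}

\subsection{Pochhammer contours}
We return to the Miura opers \eqref{mop}, for which $\varphi(z)=\sum_ik_i/(z-z_i)$. Put $|k|\coloneqq\sum_ik_i$. The simple roots are non-zero and pairwise distinct modulo $\CC\delta$. So distinct coloured sets $\bw$, $\tilde\bw$ give Miura opers which are distinct modulo the centre.

If $\bw$ is a Bethe solution, then $v_r$ agrees modulo $D_r\CC(z)$ with a rational function whose only finite poles are the $z_i$ \cite[Corollary 4.4]{LVY}. We use this function in the definition \eqref{Ir} of $I^\gamma_r(\bw)$, for all $r\in E$.

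Fix simple loops $\gamma_j$ around the $z_j$ which generate the fundamental group of $\CC\setminus\{z_1,\dots,z_N\}$. The commutator $\gamma_{ij}$ of $\gamma_i$ and $\gamma_j$ is a Pochhammer contour. The following is a standard case of twisted de Rham duality.

\begin{lemma}\label{lem:poch}
Suppose $rk_i/\hc\notin\ZZ$. For Bethe solutions $\bw,\tilde\bw$ one has $[v_r]=[\tilde v_r]$ if and only if $I_r^{\gamma_{ij}}(\bw)=I_r^{\gamma_{ij}}(\tilde\bw)$ for all $j\neq i$.
\end{lemma}
\begin{proof}
One direction is the gauge invariance of the integrals. For the other, represent $[\tilde v_r]-[v_r]$ by a function $v$ whose only finite poles are the $z_j$. Let $\Psi$ be a multivalued primitive of $\cP^{-r/\hc}v$. Continuation along $\gamma_j$ sends $\Psi$ to $q_j\Psi+c_j$, where $q_j=e^{-2\pi\sqrt{-1}\,rk_j/\hc}$. As $q_i\neq1$, we can add a constant to $\Psi$ so that $c_i=0$.

The integral over $\gamma_{ij}$ is then a non-zero multiple of $(q_i-1)c_j$. If all these integrals vanish, then $f=\cP^{r/\hc}\Psi$ is single-valued. It has moderate growth at the $z_j$ and at infinity, so it is rational, and $D_rf=v$.
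\end{proof}

\begin{theorem}\label{thm:generic}
Let the Dynkin labels of $\lambda_1$ be algebraically independent over $\QQ(k_2,\dots,k_N)$. If $k_2,\dots,k_N$ all lie in $\hc\ZZ$, assume that their sum is non-negative. Let $\bw\neq\tilde\bw$ be Bethe solutions. Then for every sufficiently large prime $r$ there is a $j\in\{2,\dots,N\}$ with
\[
I_r^{\gamma_{1j}}(\bw)\neq I_r^{\gamma_{1j}}(\tilde\bw).
\]
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:curve} with $x_1=z_1$. If $k_j\notin\hc\ZZ$ for some $j\geq2$, then (a) holds with $x_2=z_j$. Otherwise take $x_2=\infty$. Both Miura opers have at most simple poles there, and by \eqref{coord} the residue of $\varphi$ is $-|k|-2\hc$. So (b) holds. In both cases $[v_r]\neq[\tilde v_r]$ for all large primes $r$, and Lemma \ref{lem:poch} applies with $i=1$.
\end{proof}

It follows that, given any finite set of Bethe solutions, a single linear combination of integrals of a single exponent takes pairwise distinct values on it.

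\subsection{Integer levels}
The weights allowed in Theorem \ref{thm:generic} form the complement of countably many hypersurfaces, and none of them is integral. To reach integral weights we need a bound on primitives.

\begin{lemma}\label{lem:bound}
Suppose that all $k_i\geq0$ and that $r|k|/\hc\notin\ZZ$. Let $\bw,\tilde\bw$ be Bethe solutions and let $f\in\CC(z)$ obey $D_rf=\tilde v_r-v_r$. Then $f$ has poles only at the $z_i$ and at the points of $\bw$ and $\tilde\bw$. They have order at most $r$, and $f=O(z^{-r})$ at infinity.
\end{lemma}
\begin{proof}
By homogeneity, $\tilde v_r-v_r$ has poles only at these points, of order at most $r+1$, and it is $O(z^{-r-1})$ at infinity. At a finite point the factor $n-rk/\hc$ in \eqref{lead} is non-zero for $n<0$. At infinity the corresponding factor $n-r|k|/\hc$ is non-zero for all $n\in\ZZ$.
\end{proof}

\begin{theorem}\label{thm:open}
Fix $\g$ and non-negative integers $k_2,\dots,k_N$ and $M$. There are a finite set $E_0$ of exponents and a non-zero polynomial $\Phi$ in the Dynkin labels with the following property. Let $z_1,\dots,z_N$ be any distinct points, and let $\lambda_2,\dots,\lambda_N$ be any weights of levels $k_2,\dots,k_N$. Let $\lambda_1$ have level $k_1\in\ZZ_{\geq0}$, and suppose that
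\[
\Phi(\lambda_1)\neq0,\qquad |k|\notin\hc\ZZ.
\]
Then the integrals $I^{\gamma_{ij}}_r$, $r\in E_0$, separate the Bethe solutions with at most $M$ roots.
\end{theorem}
\begin{proof}
Let $Z$ be the variety over $\Qbar$ which parametrises the points $z_i$, the weights $\lambda_i$ modulo $\delta$ with $k_2,\dots,k_N$ as given, and two enumerated coloured sets $\bw,\tilde\bw$ of at most $M$ points which differ as coloured sets. The level $k_1$ is unrestricted, and the Bethe equations are not imposed. Put
\[
Q(z)=\prod_i(z-z_i)\prod_j(z-w_j)\prod_j(z-\tilde w_j).
\]
For a prime $r>H$, let $Z_r\subset Z$ be the locus where $\tilde v_r-v_r=D_r(B/Q^r)$ for some polynomial $B$ of degree at most $r\deg Q-r$. By Chevalley's theorem $Z_r$ is constructible over $\Qbar$.

Fix a weight $\lambda^\circ$ with algebraically independent Dynkin labels. Theorem \ref{thm:curve}, applied as in the proof of Theorem \ref{thm:generic}, shows that no point with $\lambda_1=\lambda^\circ$ lies in all the $Z_r$.

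Now a decreasing sequence of non-empty constructible subsets of a complex variety has non-empty intersection. Indeed, their closures stabilise, and one applies Baire's theorem to a component of the stable closure. Hence there is a finite set $E_0$ of primes such that $\bigcap_{r\in E_0}Z_r$ has no point with $\lambda_1=\lambda^\circ$. The projection of this intersection to the space of weights $\lambda_1$ is constructible over $\Qbar$ and misses $\lambda^\circ$. So it is contained in a hypersurface $\Phi=0$.

Finally take data as in the statement, and suppose that two distinct Bethe solutions with at most $M$ roots have the same integrals for $r\in E_0$. Each such $r$ is coprime to $\hc$. So $r|k|/\hc\notin\ZZ$, and hence $rk_i/\hc\notin\ZZ$ for some $i$. By Lemmas \ref{lem:poch} and \ref{lem:bound} the data define a point of $\bigcap_{r\in E_0}Z_r$. This contradicts $\Phi(\lambda_1)\neq0$.
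\end{proof}

\section{Weights of level one}\label{sec:one}

In this section $\g$ is of type $A^{(1)}_\ell$ ($\ell\geq1$), $D^{(1)}_\ell$ or $E^{(1)}_\ell$. Then $\Lg\cong\g$, the numbers $H$ and $\hc$ both equal the Coxeter number $h$, and no exponent is divisible by $h$.

\subsection{Local rigidity}
We first show that at a point of level one any two Miura opers are related by an unusually regular gauge transformation. For $A_1^{(1)}$ this corresponds to the reduction to the Airy equation at a simple turning point \cite{AKT}.

\begin{lemma}\label{lem:count}
Let $\lambda$ be dominant integral of level one and put $\mu=\lambda+\rho$. For every integer $m\geq1$, the $m$-eigenspace of $\ad\mu$ in $\cL$ has dimension $\ell$.
\end{lemma}
\begin{proof}
After a diagram automorphism we may assume that $\lambda$ is the fundamental weight $\Lambda_0$. A root of $\Lg$ is the sum of $n$ times the null root and of $\beta$, where $\beta$ is zero or a finite root. The value of $\mu$ on it is $\hgt\beta+n(h+1)$, and $|\hgt\beta|\leq h-1$. So if $h+1$ divides $m$, only an imaginary root contributes, with multiplicity $\ell$.

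Otherwise let $m\equiv j$ modulo $h+1$, with $1\leq j\leq h$. We must count the finite roots of heights $j$ and $-(h+1-j)$. The number of finite roots of height $j$ is the number of finite exponents $e\geq j$, and the $\ell$ finite exponents are symmetric under $e\mapsto h-e$ \cite{Ko}. So the count is $\#\{e\geq j\}+\#\{e\leq j-1\}=\ell$.
\end{proof}

For a gauge transformation $g$, let $(\Ad g)_n$ be the part of its adjoint action on $\cL$ which raises the principal degree by $n$.

\begin{proposition}\label{prop:local}
Let $\nabla,\tilde\nabla$ be Miura opers over $\CC(\!(x)\!)$ with the same twist function. Suppose both have a simple pole with residue $-\lambda$, where $\lambda$ is dominant integral of level one. Then there is exactly one $g\in\hat N_+(\CC(\!(x)\!))$ with $\nabla^g=\tilde\nabla$. Moreover there is a constant $C$ such that $(\Ad g)_n$ has order at least $n/h-C$ at $x=0$, for all $n$.
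\end{proposition}
\begin{proof}
By \S\ref{sec:qcf}, the stabiliser of $\nabla$ is conjugate to the group of elements $\exp\sum_rf_rp_r$ with $D_rf_r=0$. It is trivial by \eqref{lead}, since $r/h\notin\ZZ$. This proves uniqueness.

Put $\mu=\lambda+\rho=(1+1/h)\rho+\nu$ and $X=p_{-1}-\mu$. Let $\n_{\leq m}$ and $\n_{<m}$ be the sums of the eigenspaces of $\ad\mu$ with eigenvalues in $[1,m]$ and $[1,m-1]$ respectively. They lie in $\hat\n_+$, because $\mu$ is regular dominant. We have a linear map
\[
T_m\coloneqq m+\ad X\colon\ \n_{\leq m}\longrightarrow\cL_0\oplus\n_{<m}.
\]
It is injective by Lemma \ref{lem:inj}, since $r(1+1/h)\notin\ZZ$ for $r\in E$. By Lemma \ref{lem:count} it is bijective.

The operators $x\cdot x^\rho\nabla x^{-\rho}$ and $x\cdot x^\rho\tilde\nabla x^{-\rho}$ have the same $\rho$-component, and both lie in the affine space
\[
x\del_x+X+\prod_{n\geq1}x^n\big(\CC\rho\oplus\cL_0\oplus\n_{<n}\big).
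\]
Conjugation by $\exp(x^my)$ with $y\in\n_{\leq m}$ preserves this space and the $\rho$-component. It changes an element of the space by $-x^mT_my+O(x^{m+1})$. So we can choose $y^{(m)}\in\n_{\leq m}$ successively in such a way that the $x$-adically convergent product
\[
G=\cdots\exp(x^2y^{(2)})\exp(xy^{(1)})
\]
conjugates the first operator into the second. Then $g=x^{-\rho}Gx^\rho$.

The coefficient of $x^m$ in $\Ad G$ raises the eigenvalue of $\ad\mu$ by at most $m$. On the other hand $\ad\nu$ has finitely many eigenvalues on $\cL$, all rational. So there is a constant $C$ such that any operator which raises the principal degree by $n$ raises the eigenvalue of $\ad\mu$ by at least $(1+1/h)n-C$. Hence $(\Ad G)_n$ has order at least $(1+1/h)n-C$. Finally, $(\Ad g)_n=x^{-n}(\Ad G)_n$.
\end{proof}

\subsection{Separation}

\begin{theorem}\label{thm:levelone}
Let $\g$ be of type $ADE$. Let $\lambda_1,\dots,\lambda_N$ be dominant integral, and let $N_1$ of them have level one. Assume that
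\[
N_1>h\,(N-N_1-1)\qquad\text{and}\qquad r|k|\notin h\ZZ\quad\text{for all }r\in E.
\]
Then, for any distinct $z_1,\dots,z_N$, the integrals $I_r^{\gamma_{ij}}$, $r\in E$, separate the Bethe solutions of each dominant weight $\lambda_\infty$.
\end{theorem}

The first condition holds whenever $N\geq2$ and at most one weight has level different from one. The second is what we call \emph{non-resonance}. It holds, for example, when $|k|$ is coprime to $h$.

\begin{proof}
Let $\bw,\tilde\bw$ have weight $\lambda_\infty$ and the same integrals, and let $\nabla,\tilde\nabla$ be their Miura opers. We have $N_1\geq1$, so Lemma \ref{lem:poch} gives rational functions $f_r$ with $D_rf_r=\tilde v_r-v_r$ for all $r\in E$. Then $\nabla^g=\tilde\nabla$, where
\[
g=g[\tilde u]^{-1}\exp\Big(-\sum_{r\in E}f_rp_r\Big)\,g[u].
\]
We bound from below the orders of the matrix entries of $(\Ad g)_n$, which are rational functions. Below, $C$ denotes constants independent of $n$.

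By Lemma \ref{lem:bound} and the homogeneity of $g[u]$, the order is at least $-n$ at each $z_i$ and at least $n$ at infinity. There are no poles other than the $z_i$ and the Bethe roots. At a point $z_i$ of level one, Proposition \ref{prop:local} improves the bound to $n/h-C$.

At a Bethe root $w$ the order is at least $-C$. To see this, put $b=\exp(-\check e_i/(z-w))$ if $w$ is a root of $\bw$ of colour $i$, and $b=1$ if $w\notin\bw$. Define $\tilde b$ likewise. By the Bethe equations, $\nabla^b$ and $\tilde\nabla^{\tilde b}$ are regular at $w$ \cite[proof of Proposition 4.2]{LVY}. They can be brought to quasi-canonical form by transformations regular at $w$, and a function $f$ is regular at $w$ if $D_rf$ is. So $\tilde bgb^{-1}$ is regular at $w$. The bound follows because $\ad\check e_i$ is nilpotent on $\cL$.

The sum of these bounds over the Riemann sphere is at least
\[
n\Big(\frac{N_1}h-(N-N_1)+1\Big)-C.
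\]
This is positive for large $n$. Hence $(\Ad g)_n=0$ for all large $n$.

Now expand at infinity. Put $\mu=\lambda_\infty+\rho$ and $X=p_{-1}-\mu$. The operators $z\cdot z^\rho\nabla z^{-\rho}$ and $z\cdot z^\rho\tilde\nabla z^{-\rho}$ both have the form $z\del_z+X+O(z^{-1})$, and their difference takes values in $\cL_0$. They are conjugate under $G=z^\rho gz^{-\rho}$, which is regular at infinity. Suppose $G\neq1$, and write
\[
\log G=z^{-m}y+O(z^{-m-1}),\qquad m\geq0,\quad 0\neq y\in\hat\n_+.
\]

If $m=0$ then $e^{\ad y}X=X$, so $[X,y]=0$. This contradicts Lemma \ref{lem:inj}, since the level of $\mu$ is non-zero.

If $m\geq1$ then $\ad y$ is the coefficient of $z^{-m}$ in $\Ad G$. The centre of $\cL$ is zero, so $y$ has finitely many non-zero components. Let $y_n$ be the highest. Comparing coefficients of $z^{-m}$ gives $(-m+\ad X)y\in\cL_0$, and in degree $n$ this reads $[\mu,y_n]=-my_n$. That is impossible, because $\mu$ is regular dominant.

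So $g=1$. Therefore $u=\tilde u$, and $\bw=\tilde\bw$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Distinct Bethe solutions with the same oper}

\begin{proposition}\label{prop:counter}
Let $N=2$, $z_1=1$, $z_2=-1$ and $\lambda_1=\lambda_2=\lambda$. Suppose that either
\begin{enumerate}[\upshape(a)]
\item $\g$ has type $A_1^{(1)}$ and the Dynkin labels $l_0,l_1$ of $\lambda$ are positive real numbers, or
\item $\g$ has type $A_2^{(1)}$ and the Dynkin labels of $\lambda$ are $(l_0,l_1,l_2)=(2,1,1)$.
\end{enumerate}
Then there are two distinct Bethe solutions of weight $2\lambda-\delta$ with the same underlying $\Lg$-oper. In particular all their integrals $I^\gamma_r$ agree.
\end{proposition}
\begin{proof}
Let $k>0$ be the level of $\lambda$. We look for solutions with one root $w_i$ of each colour $i$.

In case (a) the equations \eqref{BAE} read $(l_i+1)w_i^2=1+l_iw_0w_1$ for $i=0,1$. They are solved by
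\[
w_0=\sqrt{\frac{l_1+1}{(k+1)(l_0+1)}},\qquad w_1=-\sqrt{\frac{l_0+1}{(k+1)(l_1+1)}},
\]
which are distinct points of $(-1,1)$. A second solution is $(-w_0,-w_1)$, for which $\tilde u(z)=-u(-z)$. The exponents are odd and $\varphi$ is an odd function. So by homogeneity
\begin{equation}\label{mirror}
\tilde v_r(z)=v_r(-z),\qquad r\in E.
\end{equation}

In case (b) let $w_0=\sqrt{73/297}$, and let $w_1,w_2$ be the roots of $y(z)=z^2+\frac32w_0z+\frac1{22}$. These are three distinct points of $(-1,1)$. Expanding both sides shows that
\[
(3z^2-2w_0z-1)\,y'(z)+(z^2-1)(z-w_0)=(7z-11w_0)\,y(z).
\]
Evaluating at $z=w_i$ gives the three equations \eqref{BAE}, namely
\[
\frac{2l_iw_i}{w_i^2-1}+\sum_{j\neq i}\frac1{w_i-w_j}=0.
\]
A second solution is $(-w_0,-w_2,-w_1)$. For it $\tilde u(z)=-\tau u(-z)$, where $\tau$ is the diagram automorphism exchanging $1$ and $2$. In the realisation of $\cL$ by $3\times3$ matrices, $p_r$ is proportional to $(p_{-1})^{-r}$, and $-\tau$ is the restriction of an anti-automorphism of the matrix algebra sending $p_{-1}$ to $-p_{-1}$. So $\tau p_r=(-1)^{r+1}p_r$, and hence $v_r[\tau u]=(-1)^{r+1}v_r[u]$. Together with homogeneity this gives \eqref{mirror} again.

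In both cases, subtract from $v_r$ the twisted derivative of a suitable sum of principal parts at the $w_i$. We obtain a function $v$ with poles only at $\pm1$ which vanishes at infinity. The substitution $z\mapsto-z$ preserves $D_r\CC(z)$. So $[\tilde v_r]-[v_r]$ is represented by the odd function $v(-z)-v(z)$, which is a linear combination of the functions $z(z^2-1)^{-n}$, $n\geq1$. Each of these is exact, because
\[
D_r(z^2-1)^{1-n}=2\Big(1-n-\frac{rk}{\hc}\Big)z(z^2-1)^{-n}.
\]
Thus $[v_r]=[\tilde v_r]$ for all $r\in E$.

By \cite[Theorem 3.7]{LVY}, it remains to compare the coefficients of $p_1$ in the quasi-canonical forms for $\Lg$ itself, centre included. These are given by a differential polynomial of weight two and are regular at the Bethe roots \cite[Proposition 3.10 and Theorem 4.6]{LVY}. The two Miura opers have the same residues at $\pm1$ and at infinity. So the difference of the two coefficients has at most simple poles at $\pm1$, has no other poles, and is $O(z^{-3})$. It therefore vanishes.
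\end{proof}

Case (a) shows that in Theorem \ref{thm:generic} algebraic independence over $\QQ$ alone would not suffice. In case (b) the weights $\lambda$ and $2\lambda-\delta$ are dominant integral, and $|k|=8$ is coprime to $h=3$. So the hypersurface in Theorem \ref{thm:open} cannot be omitted, and neither can the condition on $N_1$ in Theorem \ref{thm:levelone}.

\subsection{Two-point case}
For $N=2$ the restriction on $k_2$ in Theorem \ref{thm:generic} is necessary as well as sufficient. Let $\lambda_1$ have algebraically independent Dynkin labels and let $k_2\in-\hc\ZZ_{>0}$. Then $\cP^{-r/\hc}$ is holomorphic at $z_2$, with a zero of order at least $r$. For any two Bethe solutions, $\tilde v_r-v_r$ has a pole of order at most $r$ at $z_2$, by Lemma \ref{lem:first}. Removing the poles at the Bethe roots as above adds at most a simple pole at $z_2$. So the difference of the integrands is holomorphic at $z_2$, and its integral over $\gamma_{12}$ vanishes for every $r$.

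Yet there are at least two Bethe solutions. One is empty. Another has a single root, of any colour $i$ with $\langle\lambda_2,\check\alpha_i\rangle\neq0$.

\subsection{Open questions}
We have not determined the exact set of weights for which separation fails. In particular we do not know whether, in Theorem \ref{thm:generic}, it is enough that $k_1$ be transcendental over the other levels and that the Verma module of highest weight $\lambda_1$ be irreducible. Nor do we know whether every failure for non-resonant dominant integral weights comes from a symmetry, as in Proposition \ref{prop:counter}. Finally, the exponent $r$ in Theorem \ref{thm:generic} is required to be large in terms of the two solutions, and we have given no explicit bound.

\end{document}
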